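\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Heat kernel estimates for the generalized Feynman-Kac transformation of nearly symmetric diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X$ be a diffusion associated with a non-symmetric Dirichlet form whose symmetric part has Gaussian or sub-Gaussian heat kernel estimates. Let $P^u_tf(x)=E_x[e^{N^u_t}f(X_t)]$, where $N^u$ is the zero energy part of $u(X)$. Suppose that the perturbation is form bounded, with an arbitrary constant, and that its strength is below the value at which the semigroup explodes. We prove matching upper and lower bounds for the kernel of $P^u_t$: it is the product of two weights and a kernel of the unperturbed type. This gives a necessary and sufficient condition for strong continuity on $L^p$, $1<p<\infty$. The perturbed form is not assumed to be lower semi-bounded. The proof rests on a parabolic Harnack inequality for ratios of solutions, which holds for every bounded and coercive second order form. In particular, the sector condition alone implies that $X$ inherits the heat kernel estimates and the Harnack inequality of its symmetrization.
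\end{abstract}

\section{Introduction}

Let $(E,d)$ be a non-compact geodesic metric space whose closed balls are compact, and let $m$ be a Radon measure on $E$ with full support. Let $X$ be a Hunt process associated with a regular, not necessarily symmetric, Dirichlet form $(\E,\F)$ on $L^2(E;m)$. The weak sector condition is part of this notion, and $X$ is called nearly symmetric. We assume that the symmetric part $\tilde\E$ is strongly local. Thus $X$ is a diffusion and $\tilde\E(f,g)=\int d\Gamma(f,g)$, where $\Gamma$ is the energy measure. We write
\[
\Gamma(f)=\Gamma(f,f),\quad \E(f)=\E(f,f),\quad \E_\alpha(f)=\E(f)+\alpha\|f\|_2^2,\quad \F_b=\F\cap L^\infty,
\]
and always take quasi-continuous versions. For background see \cite{MR,FOT}.

Each $u\in\F$ has Fukushima's decomposition $u(X_t)-u(X_0)=M^u_t+N^u_t$ into a martingale and a continuous additive functional of zero energy. The generalized Feynman-Kac semigroup and its bilinear form are
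\[
P^u_tf(x)=E_x[e^{N^u_t}f(X_t)],\qquad Q^u(f,g)=\E(f,g)+\E(u,fg).
\]

For symmetric processes, strong continuity of $(P^u_t)$ on $L^2$ was proved in \cite{GRSS,CZ} under Kato class conditions on the energy measure of $u$, and in \cite{FK} under a Hardy class condition. C.Z. Chen et al. \cite{CMS} showed that it is equivalent to lower semi-boundedness of $Q^u$; see also \cite{CFKZ}. The nearly symmetric case was taken up by Ma and Sun \cite{MS}. Under a condition on the jumps, which is void here, they proved that $Q^u$ is lower semi-bounded if and only if $\|P^u_t\|_2\le e^{\alpha_0t}$ for some $\alpha_0$, and that strong continuity then follows. Two questions remain. When exactly is $(P^u_t)$ strongly continuous, and how large is its kernel?

For the second question, two-sided bounds of Aronson's type \cite{Ar} are known to survive perturbations of Kato type; see \cite{KKK} for generalized Feynman-Kac transforms of symmetric processes. They fail for the inverse square potential, where weights appear. Weighted bounds for this potential, and for coefficients admitting suitable prescribed weights, were proved in \cite{LS,MiS}. For general form bounded distributions, Jaye, Maz'ya and Verbitsky \cite{JMV} constructed positive solutions of the elliptic equation. These need not be locally bounded above or below, so the usual Harnack inequality is false. Even for $u=0$, the non-symmetric Harnack inequalities of Sturm \cite{St}, Lierl and Saloff-Coste \cite{LSC} and Lierl \cite{Li} assume weighted inequalities for the antisymmetric part of $\E$, in addition to the sector condition. On $\R^N$, divergence free drifts in $BMO^{-1}$ were treated in \cite{SSSZ,QX} by Euclidean harmonic analysis.

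In this paper we answer both questions for all form bounded $u$, apart from one critical value of the coupling constant. The geometric hypothesis concerns only the symmetric part. Denote by $\av{f}_A$ the mean of $f$ over $A$, and for $B=B(x,r)$ put $kB=B(x,kr)$. Fix $\beta\ge2$.

\medskip\noindent{\bf Assumption (A).} For all balls $B=B(x,r)$ and all $f\in\F$,
\begin{equation}\label{PI}
m(2B)\le Cm(B),\qquad \int_B(f-\av{f}_B)^2dm\le Cr^\beta\int_Bd\Gamma(f).
\end{equation}
For each $\varepsilon>0$ there is $C_\varepsilon$ with the following property. Given $B=B(x,r)$ and $B'=B(x,r+\rho)$, there is $\phi\in\F$ with compact support in $B'$, $0\le\phi\le1$ and $\phi=1$ on $B$, such that
\begin{equation}\label{CS}
\int f^2d\Gamma(\phi)\le\varepsilon\int\phi^2d\Gamma(f)+C_\varepsilon\rho^{-\beta}\int_{B'}f^2dm,\qquad f\in\F.
\end{equation}

Put
\[
G_c(t,x,y)=\frac{1}{m(B(x,t^{1/\beta}))}\exp\Big(-c\Big(\frac{d(x,y)^\beta}{t}\Big)^{\frac1{\beta-1}}\Big).
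\]
We write $K_t\approx A_tG$ if $C^{-1}A_tG_C\le K_t\le CA_tG_{1/C}$ for $m\times m$-a.e. $(x,y)$, with $C$ independent of $t$ in the stated range. Assumption (A) holds if and only if the heat kernel of $\tilde\E$ is $\approx G$ for all $t>0$; see \cite{BBK,AB,GHL}, and \cite{AB,MSC} for the passage to arbitrary $\varepsilon$. If $\beta=2$ and $d$ is the intrinsic metric, then (\ref{CS}) is automatic. Uniformly elliptic operators, manifolds with nonnegative Ricci curvature and the unbounded Sierpinski gasket and carpet are all covered. We assume (A) throughout.

For $h>0$ with $\log h\in L^1_\loc$, define
\[
[h]_B=\exp\av{\log h}_B,\qquad h_t(x)=h(x)/[h]_{B(x,t^{1/\beta})}.
\]
Call $u\in\F$ \emph{form bounded} if $|\E(u,f^2)|\le C\E_1(f)$ for all $f\in\F_b$. No smallness of $C$ is required. This holds whenever $\Gamma(u)$ is of the Hardy class, that is, $\int f^2d\Gamma(u)\le C\E_1(f)$ (Lemma \ref{lemE}). Let $\kappa_*(u)$ be the supremum of all $\kappa\ge0$ such that
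\begin{equation}\label{nonexp}
\int_0^\infty e^{-\lambda t}(P^{\kappa u}_tg,g)\,dt<\infty\quad\text{for some $\lambda>0$ and some $0<g\in L^2$}.
\end{equation}
By \cite{MS}, $\kappa_*(u)\ge\kappa$ if $Q^{\kappa u}$ is lower semi-bounded. If $\kappa_*(u)<1$, then $(P^u_t)$ is not strongly continuous on any $L^p$, since a strongly continuous semigroup grows at most exponentially. Our first theorem treats the case $\kappa_*(u)>1$. A hat on an operator denotes its adjoint.

\begin{thm}\label{th1}
Let $u\in\F$ be form bounded, with $\kappa_*(u)>1$. Then there are positive functions $h,\hat h$ with locally integrable logarithms such that $P^u_t$ has a kernel satisfying
\begin{equation}\label{main}
p^u_t(x,y)\approx h_t(x)\,\hat h_t(y)\,G,\qquad 0<t\le1.
\end{equation}
For $1<p<\infty$ and $p'=p/(p-1)$, the following conditions are equivalent, where $B$ runs over all balls of radius $r\le1$ and $t=r^\beta$:\\
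(i) $(P^u_t)_{t\ge0}$ is a strongly continuous semigroup on $L^p(E;m)$.\\
(ii) $\sup_B\av{(h/[h]_B)^p+(\hat h/[\hat h]_B)^{p'}}_B<\infty$.\\
(iii) $\sup_B\av{(P^u_t1)^p+(\hat P^u_t1)^{p'}}_B<\infty$.\\
If they hold, then $h_t\asymp P^u_t1$ and $\hat h_t\asymp\hat P^u_t1$ for $0<t\le1$.
\end{thm}

We deduce this from a result on general second order forms. Let $Q$ be a real bilinear form on $\F$. For constants $\Lambda\ge1$ and $\alpha\ge0$, consider the conditions
\begin{align}
&|Q(f,g)|\le\Lambda\,\E_\alpha(f)^{1/2}\E_\alpha(g)^{1/2},&& f,g\in\F,\tag{Q1}\\
&Q(a^2f,g)-2Q(af,ag)+Q(f,a^2g)=-2\int fg\,d\Gamma(a),&& a,f,g\in\F_b,\tag{Q2}\\
&Q(f,f)\ge\Lambda^{-1}\E(f)-\Lambda\alpha\|f\|_2^2,&& f\in\F.\tag{Q3}
\end{align}
Condition (Q2) says that $Q-\tilde\E$ consists of terms of order at most one. Conditions (Q1) and (Q3) are the usual hypotheses under which $Q$ generates a semigroup $(T_t)$ on $L^2$.

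We will see that $Q$ is local, so that $Q(f,g)$ and $Q(g,f)$ make sense for $f\in\F_\loc$ and compactly supported $g\in\F$. A pair of \emph{ground states} is a pair of a.e. positive functions $h,\hat h\in\F_\loc$ such that, for some $\lambda\in[0,\Lambda\alpha]$ and all such $g$,
\[
Q(h,g)+\lambda(h,g)=0=Q(g,\hat h)+\lambda(g,\hat h).
\]
A \emph{solution} on an open cylinder $I\times\Omega$ is a function $v$ which agrees on each relatively compact subcylinder with an element of $L^2(I;\F)$, and satisfies $\frac{d}{dt}(v,g)+Q(v,g)=0$ weakly for all $g\in\F$ with compact support in $\Omega$.

\begin{thm}\label{th2}
Suppose that $Q$ satisfies (Q1)--(Q3).\\
(a) There is a pair of ground states.\\
For any such pair, the following assertions hold with constants depending only on $\Lambda$ and (A). Here $1/0=\infty$.\\
(b) For every solution $v$, the ratio $v/h$ has a locally H\"older continuous version. If $r^\beta\le1/\alpha$ and $v\ge0$ is a solution on $(0,4r^\beta)\times B(x,40r)$, then
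\[
\sup_{(r^\beta,2r^\beta)\times B(x,r)}\frac vh\le C\inf_{(3r^\beta,4r^\beta)\times B(x,r)}\frac vh .
\]
(c) For $0<t\le1/\alpha$, the operator $T_t$ has a kernel $K_t$. Moreover $T_t1\asymp h_t$, $\hat T_t1\asymp\hat h_t$ and
\begin{equation}\label{main2}
K_t(x,y)\approx h_t(x)\,\hat h_t(y)\,G.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
The process $X$ has a transition density $p_t\approx G$ for $0<t\le1$, and the Harnack inequality in (b) holds with $h=1$ for $r\le1$. If $|\E(f,g)|\le\Lambda\E(f)^{1/2}\E(g)^{1/2}$, then both assertions hold for all $t$ and $r$.
\end{cor}

The proof has three ingredients. First, by testing (Q1) on $e^{isa}F$ we show that it implies its own weighted version, so that no separate hypothesis on the lower order terms is needed. Oscillating test functions are a classical way to separate the coefficients of a form, cf. \cite{MV}. Second, we run De Giorgi's iteration on $(v-kh)^+$ in the \emph{unweighted} space. Hence no Poincar\'e inequality or sector condition is required for an $h$-transformed form. Third, when $\kappa_*(u)>1$ we construct a gauge $e^w$ which makes $Q^u$ coercive. This step uses the localization of \cite{MS}, and the choice of $w$ is the one familiar from Holland's formula \cite{Ho} for principal eigenvalues. The factorization through $T_t1$ and $\hat T_t1$ is modelled on Varopoulos's estimate \cite{Va} for Lipschitz domains.

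Section 2 contains the proofs. Section 3 gives two examples: operators with distributional coefficients, and an explicit family for which strong continuity on $L^2$ is lost before the semigroup explodes.

\section{Proof of the Main Results}

Let $\D$ be the set of compactly supported functions in $\F_b$, and let $\F(A)=\{f\in\F:f=0\text{ q.e. off }A\}$. We use two standard consequences of (\ref{PI}); see \cite[Chapter 5]{SC} and \cite{GHL}. For each ball $B$ of radius $r$, the embedding of $\F(B)$ in $L^2$ is compact. Also, there is $q>2$ such that
\begin{equation}\label{Sob}
\av{|f|^q}_B^{2/q}\le Cr^\beta m(B)^{-1}\E(f),\qquad f\in\F(B).
\end{equation}

By a \emph{cutoff} for $(B,B')$ we mean a function $\phi$ as in (A), with $\varepsilon$ small in terms of $\Lambda$. By (\ref{CS}), multiplication by $\phi$ is bounded on $\F$, and $\E(\phi)\le C\rho^{-\beta}m(B')$. Since $\phi^2d\Gamma(f)\le2d\Gamma(\phi f)+2f^2d\Gamma(\phi)$, we also have
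\begin{equation}\label{CS2}
\int f^2d\Gamma(\phi)\le4\varepsilon\E(\phi f)+2C_\varepsilon\rho^{-\beta}\int_{B'}f^2dm .
\end{equation}
In the quantitative estimates below, $r$ and $\rho$ are at most a fixed multiple of $\alpha^{-1/\beta}$, so that $\alpha$ is absorbed in $r^{-\beta}$ or $\rho^{-\beta}$. Every statement on $Q$ also applies to its adjoint form.

\subsection{Weighted inequalities for $Q$}

Suppose that (Q1) and (Q2) hold. Then $Q$ is local:
\begin{equation}\label{local}
Q(f,g)=0\quad\text{if $f,g\in\F$ and $fg=0$}.
\end{equation}
Indeed, we may assume that $f,g$ are bounded and nonnegative. Apply (Q2) to $(f-\delta)^+$ and $g$ with $a=(f/\delta)\wedge1$. This gives $Q((f-\delta)^+,g)=0$, and we let $\delta\to0$. In particular $Q(1,g)$ is defined for $g\in\D$.

For $F\in\D$ and locally bounded $a\in\F_\loc$, put
\[
\Theta(a,F)=Q(aF,F)-Q(F,aF).
\]

\begin{lem}\label{lem1}
Assume (Q1) and (Q2). For such $a$, for $f,g,F\in\D$ and for complex $z$,
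\begin{align}
Q(e^{za}f,e^{-za}g)&=Q(f,g)+z\{Q(af,g)-Q(f,ag)\}-z^2\!\int fg\,d\Gamma(a),\label{twist}\\
|\Theta(a,F)|&\le2\Lambda\,\E_\alpha(F)^{1/2}\Big(\int F^2d\Gamma(a)\Big)^{1/2},\label{key}\\
Q(e^a,e^{-a}F^2)&=Q(1,F^2)+\Theta(a,F)+2\!\int Fd\Gamma(a,F)-\!\int F^2d\Gamma(a).\label{ric}
\end{align}
Here $Q$ is extended bilinearly to complex functions.
\end{lem}

\begin{proof}
We may assume $a\in\F_b$. Since $\F_b$ is a Banach algebra, the left side of (\ref{twist}) is entire in $z$. By (Q2), its second derivative is the constant $-2\int fg\,d\Gamma(a)$. This proves (\ref{twist}).

Take $f=g=F$ and $z=is$ with $s>0$, and put $F_1=F\cos sa$, $F_2=F\sin sa$. The imaginary part of (\ref{twist}) reads $s\Theta(a,F)=Q(F_2,F_1)-Q(F_1,F_2)$. By (Q1) and the chain rule for $\Gamma$,
\[
s|\Theta(a,F)|\le\Lambda\{\E_\alpha(F_1)+\E_\alpha(F_2)\}=\Lambda\Big\{\E_\alpha(F)+s^2\int F^2d\Gamma(a)\Big\}.
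\]
Optimizing in $s$ gives (\ref{key}).

Finally, polarize (Q2) in $a$, and apply the result to the pair $(a,F)$ with $f=1$, $g=F$. We get
\begin{equation}\label{pol}
Q(a,F^2)-Q(1,aF^2)=\Theta(a,F)+2\int Fd\Gamma(a,F).
\end{equation}
By locality, (\ref{twist}) also holds with $f=1$ and $g=F^2$. Taking $z=1$ gives (\ref{ric}).
\end{proof}

By truncation, $\Theta(\cdot,F)$ extends to a linear functional on $\F_\loc$ satisfying (\ref{key}). Likewise (\ref{ric}) remains true if $a$ is bounded below and $e^a\in\F_\loc$.

Until the end of Subsection 2.4 we assume (Q1)--(Q3).

\begin{lem}\label{lem2}
(i) If $\phi$ is a cutoff for $(B,B')$, then for $f\in\F_\loc$,
\begin{equation}\label{cacc}
Q(f,\phi^2f)\ge\frac1{2\Lambda}\E(\phi f)-C\rho^{-\beta}\int_{B'}f^2dm.
\end{equation}
Here only $\rho$, and not the radius of $B$, is restricted in terms of $\alpha$.\\
(ii) If $\phi$ is a cutoff for $(B,2B)$, $0\le f\in\F_\loc$ and $\epsilon>0$, then
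\begin{equation}\label{log}
Q\Big(f,\frac{\phi^2}{f+\epsilon}\Big)\le-\frac12\int\phi^2d\Gamma(\log(f+\epsilon))+Cr^{-\beta}m(B).
\end{equation}
\end{lem}

\begin{proof}
(i) By locality and density we may take $f\in\D$. Use (\ref{twist}) and (\ref{key}) with $z=1$, $a=-\log(\phi+\delta)$ and both arguments equal to $(\phi+\delta)f$. Letting $\delta\to0$, we obtain
\[
Q(f,\phi^2f)\ge Q(\phi f,\phi f)-2\Lambda\E_\alpha(\phi f)^{1/2}J^{1/2}-J,\qquad J=\int f^2d\Gamma(\phi).
\]
Now apply (Q3), Young's inequality and (\ref{CS2}).

(ii) Put $a=\log(f+\epsilon)$, $J=\int\phi^2d\Gamma(a)$ and $g=\phi^2(1-\epsilon e^{-a})$. By (\ref{ric}), the left side of (\ref{log}) equals
\[
Q(\chi,g)+\Theta(a,\phi)+2\int\phi\,d\Gamma(a,\phi)-J,
\]
where $\chi$ is a cutoff for $(2B,3B)$. We have $\E_\alpha(g)\le8\E_\alpha(\phi)+2J$ and $\E_\alpha(\phi)+\E_\alpha(\chi)\le Cr^{-\beta}m(B)$. By (Q1) and (\ref{key}), the first three terms add up to at most $J/2+Cr^{-\beta}m(B)$.
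\end{proof}

\subsection{Ground states}

Given Lemma \ref{lem2}, the argument of this subsection follows the one used in \cite{JMV} for potentials on $\R^N$.

\begin{lem}\label{lem3}
Let $\Omega$ be open and connected. Suppose that $0\le h\in\F_\loc$ does not vanish a.e. on $\Omega$, and that $Q(h,g)=0$ for all $g\in\F$ with compact support in $\Omega$. Then $h>0$ a.e. on $\Omega$. There is $\theta\in(0,1)$ such that, whenever $100B\subset\Omega$,
\begin{equation}\label{RH}
\av{(h/[h]_B)^q}_B+\av{(h/[h]_B)^{-\theta}}_B\le C.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{log}) and (\ref{PI}), the mean square oscillation of $\log(h+\epsilon)$ on a ball $B$ with $2B\subset\Omega$ is bounded, uniformly in $\epsilon$ and $B$. Hence either $h=0$ a.e. on $B$ or $\log h\in L^2(B)$. By connectedness the second case always occurs, and $\log h$ has bounded mean oscillation. The John-Nirenberg inequality \cite[Chapter 3]{BB} gives $\av{(h/[h]_B)^{\pm\theta}}_{2B}\le C$.

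Let $B=B(x,r)$ and $H(s)=(m(B)^{-1}\int_{B(x,s)}h^qdm)^{1/q}$. For $r\le s<s'\le2r$, use (\ref{cacc}) and (\ref{Sob}), and then interpolate $L^2$ between $L^q$ and $L^\theta$. This gives
\[
H(s)\le\tfrac12H(s')+C\Big(\frac r{s'-s}\Big)^{C}\av{h^\theta}_{2B}^{1/\theta}.
\]
Since $H(2r)<\infty$, iteration gives $H(r)\le C\av{h^\theta}_{2B}^{1/\theta}\le C[h]_B$.
\end{proof}

Bounded mean oscillation also implies that $[h]_B\asymp[h]_{B'}$ for intersecting balls of comparable radii. If $\Omega=E$, a chain of balls along a geodesic gives
\begin{equation}\label{chain}
[h]_{B(x,r)}\le e^{C(1+d(x,y)/r)}[h]_{B(y,r)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}(a)]
Let $Q'=Q+\Lambda\alpha(\cdot,\cdot)$ and $B_n=B(x_0,n)$. Choose $0\le\chi_n\in\D$ equal to $1$ on $B_{n+1}$. By (Q3), (\ref{Sob}) and the Lax-Milgram lemma, there is $f_n\in\chi_n+\F(B_n)$ with $Q'(f_n,g)=0$ for all $g\in\F(B_n)$. Taking $g=f_n^-$ and using (\ref{local}), we get $f_n\ge0$.

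If $f_n$ vanished on $B_n$, it would take exactly the values $0$ and $1$ on $B_{n+1}$. Its energy measure would then vanish there, contrary to (\ref{PI}). So Lemma \ref{lem3} applies to $Q'$ and $f_n$ in $B_n$.

Normalize $f_n$ to have geometric mean $1$ on a fixed small ball. By (\ref{RH}), chaining and (\ref{cacc}), $f_n$ is bounded in $\F_\loc$ and $f_n^{-\theta}$ is bounded in $L^1_\loc$, as $n\to\infty$. A subsequence converges weakly in $\F_\loc$ to some $h\ge0$ with $Q'(h,\cdot)=0$. By convexity $h^{-\theta}\in L^1_\loc$, so $h>0$ a.e. The adjoint form gives $\hat h$.
\end{proof}

\subsection{The Harnack inequality}

Fix a pair of ground states. Replacing $Q$ by $Q+\lambda(\cdot,\cdot)$ multiplies solutions by $e^{-\lambda t}$, which is harmless for $t\le C/\alpha$. So we assume $\lambda=0$. Then $v-kh$ is a solution whenever $v$ is a solution and $k\in\R$.

If $\phi$ is a cutoff supported in the domain of a solution $v$, then $\phi v\in L^2(\F)\cap H^1(\F^*)$ locally in time. Hence $v$ is continuous in $t$ with values in $L^2_\loc$, and $\frac d{dt}\|\phi v^+\|_2^2=-2Q(v,\phi^2v^+)$. By (\ref{local}) and (\ref{cacc}),
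\begin{equation}\label{energy}
\frac d{dt}\|\phi v^+\|_2^2+\frac1\Lambda\E(\phi v^+)\le C\rho^{-\beta}\int_{B'}(v^+)^2dm .
\end{equation}
Write $Z_r(t,x)=(t-r^\beta,t)\times B(x,r)$, and let $|\cdot|$ denote the measure $dt\times m$.

\begin{lem}\label{lem4}
Let $v$ be a solution near the closure of $Z=Z_r(t,x)$, and let $B=B(x,r)$. Then
\[
v\le C\,\frac{h}{[h]_B}\,\av{(v^+)^2}_Z^{1/2}\quad\text{a.e. on }Z_{r/2}(t,x).
\]
\end{lem}

\begin{proof}
Normalize $[h]_B=1$. Put
\[
Z_j=Z_{(1+2^{-j})r/2}(t,x),\quad f_j=(v-(1-2^{-j})h)^+,\quad Y_j=|Z|^{-1}\int_{Z_j}f_j^2,
\]
and let $\ell=4-4/q>2$. Apply (\ref{energy}) to $v-(1-2^{-j})h$ with a linear cutoff in time. Combine the result with (\ref{Sob}) and the inequality $\av{|f|^\ell}_B\le\av{|f|^q}_B^{2/q}\av{f^2}_B^{1-2/q}$. We obtain
\[
\Big(|Z|^{-1}\int_{Z_{j+1}}f_j^\ell\Big)^{2/\ell}\le C2^{\beta j}Y_j.
\]
On $\{f_{j+1}>0\}$ we have $f_j\ge2^{-j-1}h$. Let $s=2\theta/(2+\theta)$. By H\"older's inequality and the negative moment in (\ref{RH}),
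\[
\frac{|\{f_{j+1}>0\}\cap Z_{j+1}|}{|Z|}\le\frac1{|Z|}\int_{Z_j}\Big(\frac{2^{j+1}f_j}{h}\Big)^s\le C2^{js}Y_j^{s/2}.
\]
Therefore $Y_{j+1}\le C^{j+1}Y_j^{1+\nu}$ with $\nu=\frac s2(1-\frac2\ell)>0$. If $Y_0$ is less than a small constant, then $Y_j\to0$, that is, $v\le h$ on $Z_{r/2}(t,x)$. The lemma follows by homogeneity in $v$.
\end{proof}

\begin{lem}\label{lem5}
For $\sigma\in(0,1]$ and $A\ge1$ there is $\eta\in(0,1)$ with the following property. Let $B=B(x,r)$ and $A^{-1}r^\beta\le T\le Ar^\beta$. Let $v\ge0$ be a solution near $[s,s+T]\times\overline{8B}$. If
\[
m(\{v(s)\ge h\}\cap B)\ge\sigma m(B),
\]
then $v(s+T)\ge\eta h$ a.e. on $2B$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $\sigma$ and $A$. Take $s=0$ and $[h]_B=1$. By (\ref{RH}) there is $\delta=\delta(\sigma)>0$ such that $S=\{v(0)\ge\delta\}\cap B$ has measure at least $\sigma m(B)/2$.

Let $y(t)$ be the image of $1_S$ under the semigroup of $(Q,\F(8B))$. Then $\|y(t)\|_2^2\le Cm(B)$ for $t\le T$. Test the equations with $y^-$ and with $(\delta y-v)^+$, both of which lie in $\F(8B)$. By (\ref{local}), (Q3) and Gronwall's lemma, $0\le\delta y\le v$.

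Let $L$ be large, $\epsilon=e^{-L}$ and $a=\log(1+y/\epsilon)$. Then $0\le a\le L+y$, and $a(0)\ge L$ on $S$. For a cutoff $\phi$ for $(B,2B)$ or for $(4B,8B)$, inequality (\ref{log}) gives
\[
\frac d{dt}\int\phi^2a\,dm\ge\frac12\int\phi^2d\Gamma(a)-Cr^{-\beta}m(B).
\]
The first choice shows that $\av{a(t)}_{4B}\ge cL$ for all $t\le T$, once $L$ is large. The second shows that $\int_0^T\int_{4B}d\Gamma(a)\,dt\le CLm(B)$. On $\{y\le\epsilon\}$ we have $a\le\log2$. Hence, by (\ref{PI}),
\[
|\{y\le\epsilon\}\cap((0,T)\times4B)|\le CL^{-1}r^\beta m(B).
\]

Now let $Z=Z_\rho(T,z)$, where $z\in2B$ and $\rho=\frac12(r\wedge T^{1/\beta})$. The set $\{y<\epsilon^2h\}$ is contained in $\{y\le\epsilon\}\cup\{h>1/\epsilon\}$. By (\ref{RH}),
\[
\av{((\epsilon^2h-y)^+)^2}_Z\le C\epsilon^4(L^{-1}+\epsilon^q)^{1-2/q}.
\]
For $L$ large enough, Lemma \ref{lem4} gives $\epsilon^2h-y\le\epsilon^2h/2$ on $Z_{\rho/2}(T,z)$. By continuity in $L^2$, this also holds at time $T$. Take $\eta=\delta\epsilon^2/2$.
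\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(b)]
Put $U=v/h$. It is locally bounded by Lemma \ref{lem4}. Suppose that $0\le U\le1$ on $Z_{9\rho}(t,z)$. At time $t-2\rho^\beta$, either $U$ or $1-U$ is at least $1/2$ on half of $B(z,\rho)$. By Lemma \ref{lem5}, the oscillation of $U$ on $Z_\rho(t,z)$ is at most $1-\eta/2$. Iteration gives a H\"older continuous version.

Let now $v\ge0$ be as in (b), and put $Z_+=(3r^\beta,4r^\beta)\times B(x,r)$. We claim that there is $\gamma>0$ such that, for $\rho\le r$, $d(x,z)\le2r$ and $0<s\le\frac52r^\beta$,
\begin{equation}\label{poly}
\inf_{Z_+}U\ge c(\rho/r)^\gamma\inf_{B(z,\rho)}U(s,\cdot).
\end{equation}
Apply Lemma \ref{lem5} with $\sigma=1$ to the balls $B(z,2^j\rho)$, with time steps $(2^j\rho/8)^\beta$, until the radius lies in $[2r,4r)$. This takes at most $\log_2(4r/\rho)$ steps and less time than $r^\beta/4$. One more application reaches any point of $Z_+$. This proves (\ref{poly}).

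We finish with the device of Krylov and Safonov, as used in \cite{DT}. For $0\le\tau\le1$, let $M(\tau)$ be the maximum of $U$ on
\[
W_\tau=[(1-\tau/2)r^\beta,2r^\beta]\times\overline{B(x,(1+\tau)r)}.
\]
We may assume $M(0)>0$. Choose $\tau<1$ at which $(1-\tau)^\gamma M(\tau)$ is at least half of its supremum. Let $M=M(\tau)=U(t,z)$ with $(t,z)\in W_\tau$, and put $\rho=(1-\tau)r/4$. Then $Z=Z_\rho(t,z)$ lies in $W_{(1+\tau)/2}$, so $U\le2^{\gamma+1}M$ on $Z$. Lemma \ref{lem4} for $v-Mh/2$, together with (\ref{RH}), gives
\[
\frac M2\le CM\Big(\frac{|\{U>M/2\}\cap Z|}{|Z|}\Big)^{1/2-1/q}.
\]
Hence, at some time $s\in(t-\rho^\beta,t)$, we have $U>M/2$ on a fixed fraction of $B(z,\rho)$. By Lemma \ref{lem5}, $U(s+\rho^\beta,\cdot)\ge cM$ on $B(z,\rho)$. Now (\ref{poly}) yields
\[
\inf_{Z_+}U\ge c(1-\tau)^\gamma M\ge cM(0)/2.\qedhere
\]
\end{proof}

\subsection{Heat kernel estimates}

\begin{proof}[Proof of Theorem \ref{th2}(c)]
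By (\ref{local}), $T_t$ preserves positivity. Put $r=t^{1/\beta}$ and $\Delta=\Delta(x,y)=(d(x,y)^\beta/t)^{1/(\beta-1)}$. Note that $d(x,y)/r\le1+\Delta$.

\emph{Upper bound.} Let $B_x=B(x,r/2)$ and $B_y=B(y,r/2)$. We first show, as in \cite{AB}, that for $g$ supported in $B_x$,
\begin{equation}\label{gaff}
\|\hat T_sg\|_{L^2(B_y)}\le Ce^{-c\Delta}\|g\|_2,\qquad s\le t.
\end{equation}
We may assume that $\Delta$ is large. Let $n=\lfloor\varepsilon_0\Delta\rfloor$ with $\varepsilon_0$ small, and let $\rho=d(x,y)/(2n)$; then $\rho\le r$. For $0\le i\le n$, let $J_i(s)$ be the integral of $(\hat T_sg)^2$ over $B(y,r/2+i\rho)$. Since $J_i(0)=0$, inequality (\ref{energy}) gives $J_i(s)\le C\rho^{-\beta}\int_0^sJ_{i+1}$. Therefore
\[
J_0(s)\le C\frac{(Ct\rho^{-\beta})^n}{n!}\|g\|_2^2\le C\big(C'(n/\Delta)^{\beta-1}\big)^n\|g\|_2^2\le Ce^{-n}\|g\|_2^2,
\]
which is (\ref{gaff}).

Let $0\le f\in L^2$ be supported in $\frac12B_y$, and let $t/2\le s\le t$. By duality, Lemma \ref{lem4} for the adjoint form, and (\ref{gaff}),
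\[
\|T_sf\|_{L^2(B_x)}\le\frac{Ce^{-c\Delta}(f,\hat h)}{[\hat h]_{B_y}m(B_y)^{1/2}}.
\]
A second application of Lemma \ref{lem4} gives
\[
T_tf\le\frac{Ce^{-c\Delta}\,h\cdot(f,\hat h)}{[h]_{B_x}[\hat h]_{B_y}m(B_x)^{1/2}m(B_y)^{1/2}}\quad\text{a.e. on }\tfrac12B_x.
\]
So $T_t$ has a kernel. Since $m(B_x)/m(B_y)$ is at most polynomial in $1+d(x,y)/r$, the kernel satisfies the upper bound in (\ref{main2}).

\emph{Lower bound.} Let $B=B(x,r)$. The function equal to $h$ for $s\le0$ and to $T_s(h1_{40B})$ for $s>0$ is a solution on $\R\times40B$. By (b), $T_{t/2}(h1_{40B})\ge ch$ on $B$.

Let $0\le g\in L^2$ be supported in $B$, and put $U(s)=\hat T_sg/\hat h$. By duality, the Cauchy-Schwarz inequality and (\ref{RH}),
\[
c(g,h)\le\int_{40B}U(t/2)\,h\hat h\,dm\le C[h]_B[\hat h]_B\,m(B)\sup_{40B}U(t/2).
\]
For $z\in40B$ and $y\in E$, let $n$ be the least integer with $n^{\beta-1}>4d(z,y)^\beta/t$. Divide a geodesic from $z$ to $y$, and the interval $[t/2,t]$, into $n$ equal parts. Applying (b) $n$ times with radius $(t/(4n))^{1/\beta}$, we get
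\[
U(t/2,z)\le C^nU(t,y)\le e^{C(1+\Delta(x,y))}U(t,y).
\]
Thus
\[
\hat T_tg(y)\ge\frac{c\,e^{-C\Delta(x,y)}\,(g,h)\,\hat h(y)}{[h]_B[\hat h]_B\,m(B)}.
\]
By (\ref{chain}), this is the lower bound in (\ref{main2}).

Finally, the means of $h_t$ and $\hat h_t$ over balls of radius $r$ are bounded above by (\ref{RH}) and below by Jensen's inequality. Integrating (\ref{main2}) gives $T_t1\asymp h_t$ and $\hat T_t1\asymp\hat h_t$.
\end{proof}

\subsection{A coercive form associated with $(P^u_t)_{t\ge0}$}

The next lemma contains a version of LeJan's rule (cf. \cite{HMS}). We give a direct proof.

\begin{lem}\label{lemE}
The form $\E$ satisfies (Q2), and $\E(1,g)=\E(g,1)=0$ for $g\in\D$. If $\Gamma(u)$ is of the Hardy class, then $u$ is form bounded.
\end{lem}

\begin{proof}
Let $R_\gamma$ be the resolvent of $X$. Then $\E^{(\gamma)}(f,g)=\gamma(f-\gamma R_\gamma f,g)$ tends to $\E(f,g)$ as $\gamma\to\infty$ \cite[I, Theorem 2.13]{MR}. Both marginals of $J_\gamma(dx,dy)=\gamma^2m(dx)R_\gamma(x,dy)$ are at most $\gamma m$. Hence $\int(f(x)-f(y))^2dJ_\gamma\le2\E^{(\gamma)}(f,f)$. Expanding the fourth power in the same way, we get
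\[
\limsup_{\gamma\to\infty}\int(a(x)-a(y))^4dJ_\gamma\le8\tilde\E(a^3,a)-6\tilde\E(a^2,a^2)=0.
\]
The left side of (Q2) for $\E$ is
\[
D(f,g)=-\lim_{\gamma\to\infty}\int g(x)f(y)(a(x)-a(y))^2dJ_\gamma .
\]
By the two bounds above and the Cauchy-Schwarz inequality, $D(f,g)=D(g,f)$. So $D$ is unchanged when $\E$ is replaced by $\tilde\E$, for which (Q2) is the Leibniz rule.

Let $0\le g\in\D$, and let $\chi\in\D$ satisfy $0\le\chi\le1$ and $\chi=1$ near the support of $g$. The same approximation shows that $\E(\chi,g)\ge0$ and $\E(g,\chi)\ge0$. Their sum is $2\tilde\E(\chi,g)=0$, so both vanish. The last assertion now follows from (\ref{pol}), (\ref{key}) and approximation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{th2} with $Q=\E$, $h=\hat h=1$ and $\lambda=0$. Take $\alpha=1$ in the first case and $\alpha=0$ in the second.
\end{proof}

From now on $u$ is form bounded, $\alpha=1$, and constants may depend on $u$. By polarization, $Q^u$ extends to a form on $\F$ satisfying (Q1) and (Q2). Its functional $\Theta$ is that of $\E$, and so does not depend on $u$.

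We use the following result of Ma and Sun \cite[Theorems 2.1 and 2.3 and Subsection 2.3]{MS}. There are $u^*\in\F$ and a nest of compact sets, with fine interiors $E_n$, having the properties below. Write $\F_n=\F(E_n)$ and
\[
P^{u,n}_tf(x)=E_x[e^{N^u_t}f(X_t);\,t<\tau_{E_n}].
\]
The function $u^*$ is bounded on $E_n$, and $\int f^2d\Gamma(u^*)\le C_n\E_1(f)$ for $f\in\F_n$. The semigroup $e^{u^*}P^{u,n}_te^{-u^*}$ on $L^2(E_n;m)$ is associated with a form on $\F_n$ which, after a shift, is a coercive closed form with norm equivalent to $\E_1^{1/2}$. This form equals $Q^u(e^{-u^*}f,e^{u^*}g)$ for bounded $f,g\in\F_n$. The nest may be replaced by any smaller nest of compact sets.

Multiplication by $e^{\pm u^*}$ is thus an automorphism of $\F_n$. Consequently the generator $L_n$ of $(P^{u,n}_t)$ and its adjoint $\hat L_n$ have domains which are dense subspaces of $\F_n$, and on these domains
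\begin{equation}\label{gen}
(-L_nf,g)=Q^u(f,g),\qquad(g,-\hat L_nf)=Q^u(g,f),\qquad g\in\F_n.
\end{equation}
Also, $\bigcup_n\F_n$ is dense in $\F$, and $P^{u,n}_tf\uparrow P^u_tf$ a.e. for $f\ge0$.

Call $w\in\F_\loc$ a \emph{gauge} if $\int f^2d\Gamma(w)\le C\E_1(f)$ for all $f\in\F$. Taking cutoffs for $f$ and using (\ref{PI}), we see that a gauge has bounded mean oscillation on balls of bounded radius. We write $w^M=(-M)\vee w\wedge M$.

\begin{lem}\label{lem7}
Let $w$ be a gauge. Then
\[
Q^{u,w}(f,g)=\lim_{M\to\infty}Q^u(e^{w^M}f,e^{-w^M}g),\qquad f,g\in\D,
\]
exists and extends to a form on $\F$ satisfying (Q1) and (Q2). For $F\in\D$,
\begin{equation}\label{diag}
Q^{u,w}(F,F)=Q^u(F,F)+\Theta(w,F)-\int F^2d\Gamma(w).
\end{equation}
If $Q^{u,w}$ also satisfies (Q3) and has semigroup $(T_t)$, then $P^u_tf=e^wT_t(e^{-w}f)$ for $f\ge0$.
\end{lem}

\begin{proof}
Use (\ref{twist}) with $a=w^M$. The middle term is $\E(af,g)-\E(f,ag)$. The symmetric part of $\E$ contributes $\int f\,d\Gamma(a,g)-\int g\,d\Gamma(a,f)$. The antisymmetric part contributes the symmetric bilinear form in $(f,g)$ whose diagonal is $\Theta(a,f)$. By (\ref{key}) and polarization, all terms converge as $M\to\infty$ and are bounded by $C\E_1(f)^{1/2}\E_1(g)^{1/2}$. Condition (Q2) holds for each $M$ and passes to the limit.

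Shrink the nest so that $w$ is bounded on each $E_n$. Then multiplication by $e^{\pm w}$ is an automorphism of $\F_n$, and $Q^{u,w}(f,g)=Q^u(e^wf,e^{-w}g)$ on $\F_n$. By (\ref{gen}), for large $\gamma$ the resolvent of $(Q^{u,w},\F_n)$ is $e^{-w}(\gamma-L_n)^{-1}e^w$. Hence its semigroup is $T^n_t=e^{-w}P^{u,n}_te^w$.

Since $\bigcup_n\F_n$ is dense, C\'ea's lemma shows that these resolvents converge strongly to that of $Q^{u,w}$ outside a fixed sector. The contour integral formula gives $T^n_t\to T_t$ strongly. The last assertion follows by monotone convergence.
\end{proof}

\begin{lem}\label{lem8}
If $\kappa_*(u)>1$, then $Q^{u,w}$ satisfies (Q3) for some gauge $w$.
\end{lem}

\begin{proof}
Choose $\kappa>1$, $\lambda$ and $g$ as in (\ref{nonexp}). In this proof $Q=Q^{\kappa u}$, and $E_n$, $\F_n$, $L_n$ refer to $\kappa u$.

\emph{Step 1: supersolutions on $E_n$.} The operator $L_n$ has compact resolvent and generates a positive semigroup. Let $s$ be its spectral bound. For $\gamma>s$ the resolvent is the Laplace transform of the semigroup, and $s$ belongs to the spectrum if it is finite \cite[Theorem 5.3.1]{ABHN}. In that case $s$ is a pole, whose leading Laurent coefficient is a nonzero positive operator. Since $g>0$, it follows that $((\gamma-L_n)^{-1}g,g)\to\infty$ as $\gamma\downarrow s$. By (\ref{nonexp}), $s<\lambda$. So
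\[
k_n=(\lambda-L_n)^{-1}g,\qquad\hat k_n=(\lambda-\hat L_n)^{-1}g
\]
are nonnegative elements of $\F_n$. They increase to functions $k,\hat k$, which are finite a.e. by (\ref{nonexp}).

The functions $(\lambda-L_n)^{-1}f$ with $f/g$ bounded are dense in $\F_n$, and each is dominated by a multiple of $k_n$. Hence every element of $\F_n$ vanishes q.e. on $\{k_n=0\}$, and similarly on $\{\hat k_n=0\}$. It follows that the increasing quasi-open sets
\[
O_j=\{k_j\wedge\hat k_j>1/j\}
\]
cover $E$ q.e. For any such sequence, the union of the spaces $\F(O_j)\cap L^\infty$ is dense in $\F$ (see \cite[Section 3]{Ku}). Denote this union by $\mathcal C$. Note that $\chi_j=(2j(k_j\wedge\hat k_j)-1)^+\wedge1$ belongs to $\mathcal C$ and equals $1$ on $O_j$.

\emph{Step 2: two Riccati inequalities.} Let $F\in\F(O_j)\cap L^\infty$ and $n\ge j$. Put $a_n=\log(k_n\vee j^{-1})$ and $b_n=\log(\hat k_n\vee j^{-1})$. By (\ref{local}) and (\ref{gen}),
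\[
Q(e^{a_n},e^{-a_n}F^2)=(g-\lambda k_n,e^{-a_n}F^2)\ge-\lambda\|F\|_2^2.
\]
By Lemma \ref{lemE}, $Q(1,F^2)=Q(F^2,1)=Q(F,F)-\E(F)$. Put $S(F)=Q(F,F)-\E(F)+\lambda\|F\|_2^2$. Then (\ref{ric}) and its adjoint version give
\begin{equation}\label{two}
\begin{split}
S(F)+\Theta(a_n,F)+2\int Fd\Gamma(a_n,F)&\ge\int F^2d\Gamma(a_n),\\
S(F)-\Theta(b_n,F)+2\int Fd\Gamma(b_n,F)&\ge\int F^2d\Gamma(b_n).
\end{split}
\end{equation}
By (\ref{key}), both right sides are at most $C\E_1(F)$, with $C$ independent of $n$, $j$ and $F$.

Put $w_n=(a_n-b_n)/2$ and $s_n=(a_n+b_n)/2$. Average the two inequalities in (\ref{two}), and use $2\int Fd\Gamma(s_n,F)\le\E(F)+\int F^2d\Gamma(s_n)$. This yields
\begin{equation}\label{wn}
Q(F,F)+\Theta(w_n,F)-\int F^2d\Gamma(w_n)\ge-\lambda\|F\|_2^2.
\end{equation}

\emph{Step 3: $a=\log k$ and $b=\log\hat k$ are gauges.} For $F\in\mathcal C$ we have $\E_1(Fa_n^M)\le C_M\E_1(F)$, and $Fa_n^M\to Fa^M$ a.e. So $Fa_n^M\to Fa^M$ weakly in $\F$, and $\E_1(Fa^M)\le C_M\E_1(F)$. By density, $Fa^M\in\F$ for all $F\in\F$. In particular $a^M\in\F_\loc$.

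For bounded $F\in\F(O_j)$, the functional $f\mapsto\int F^2d\Gamma(f)$ is convex and continuous on $\F$, and depends only on $f|_{O_j}$. Apply the weak convergence just proved with $\chi_j$ in place of $F$. We find that
\[
\int F^2d\Gamma(a^M)\le C\E_1(F),
\]
with $C$ independent of $M$. By Fatou's lemma this extends to all $F\in\F$. Since $a$ is finite a.e., (\ref{PI}) now shows that $(a^M)_M$ is bounded in $\F_\loc$. Hence $a$ is a gauge. The same holds for $b$, and therefore for $w_*=(a-b)/2$.

\emph{Step 4: passage to the limit.} By Step 3, $k$ and $\hat k$ have finite quasi-continuous versions. So the quasi-open sets $O_j'=O_j\cap\{k\vee\hat k<j\}$ also increase and cover $E$ q.e. On $O'_j$ we have $|a_n|,|b_n|\le\log j$, so truncation at $M\ge\log j$ has no effect there.

For bounded $F\in\F(O'_j)$, the functional $f\mapsto\Theta(f,F)-\int F^2d\Gamma(f)$ is concave and continuous on $\F$, and depends only on $f|_{O'_j}$. By the weak convergence in Step 3, (\ref{wn}) holds with $w_*$ in place of $w_n$.

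Now put $w=w_*/\kappa$. We have $Q^u=\kappa^{-1}Q+(1-\kappa^{-1})\E$ and $\kappa^{-2}\le\kappa^{-1}$. So (\ref{diag}) gives
\[
Q^{u,w}(F,F)\ge(1-\kappa^{-1})\E(F)-\kappa^{-1}\lambda\|F\|_2^2 .
\]
These $F$ are dense in $\F$ and $Q^{u,w}$ is bounded. This proves (Q3).
\end{proof}

\subsection{Proof of Theorem \ref{th1} and some remarks}

\begin{proof}
Take $w$ from Lemma \ref{lem8}. Let $H,\hat H$ be ground states of $Q^{u,w}$, and let $K_t$ be its heat kernel. Put $h=e^wH$ and $\hat h=e^{-w}\hat H$. By Lemma \ref{lem7},
\[
p^u_t(x,y)=e^{w(x)}K_t(x,y)e^{-w(y)}.
\]
For $r=t^{1/\beta}\le1$, bounded mean oscillation gives
\[
|\av{w}_{B(x,r)}-\av{w}_{B(y,r)}|\le C(1+d(x,y)/r).
\]
Since $\beta/(\beta-1)>1$, the exponential of the right side can be absorbed in $G$. So (\ref{main}) follows from (\ref{main2}). On each ball $B$ of radius $r$ we also have $h_t\asymp h/[h]_B$ and $\hat h_t\asymp\hat h/[\hat h]_B$.

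(i)$\Rightarrow$(ii). The lower bound in (\ref{main}) on $B\times B$ gives
\begin{equation}\label{low}
\|P^u_t\|_p\ge c\,\av{(h/[h]_B)^p}_B^{1/p}\,\av{(\hat h/[\hat h]_B)^{p'}}_B^{1/p'}.
\end{equation}
The left side is bounded for $t\le1$. Each of the two means is at least $1$ by Jensen's inequality, so both are bounded.

(ii)$\Rightarrow$(i). Choose a maximal $r$-separated set $\{x_i\}$, and partition $E$ into Borel sets $A_i$ with $B(x_i,r/2)\subset A_i\subset B(x_i,r)$. By (\ref{main}) and H\"older's inequality,
\[
\|1_{A_i}P^u_t1_{A_j}\|_p\le C\Big(\frac{m(A_j)}{m(A_i)}\Big)^{1/p'}e^{-cd(x_i,x_j)/r}.
\]
By volume doubling, this matrix has bounded row and column sums. Hence $\sup_{t\le1}\|P^u_t\|_p<\infty$.

Let $f,g$ be bounded, compactly supported, and zero outside $\{|w|\le M\}$ for some $M$. As $t\to0$,
\[
(P^u_tf,g)=(T_t(e^{-w}f),e^wg)\to(f,g).
\]
Such functions are dense in $L^p$ and in $L^{p'}$. So the semigroup is weakly continuous at $0$, and therefore strongly continuous.

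(ii)$\Leftrightarrow$(iii). By (\ref{main}) and Jensen's inequality, we always have $P^u_t1\ge ch_t$ and $\hat P^u_t1\ge c\hat h_t$. Thus (iii) implies (ii). Under (ii), the means of $h_t$ and $\hat h_t$ over balls of radius $r$ are bounded. Integrating (\ref{main}) then gives $P^u_t1\le Ch_t$ and $\hat P^u_t1\le C\hat h_t$. This proves (iii) and the last assertion.
\end{proof}

\begin{rem}\label{rem1}
The functional $N^u$ entered only through (\ref{gen}) and the monotone approximation by $P^{u,n}_t$. Let $W$ be a Borel function which is bounded on each set of a nest and satisfies $\int|W|f^2dm\le C\E_1(f)$. For the functional $\int_0^tW(X_s)ds$ and the form $\E(f,g)-(Wf,g)$, identity (\ref{gen}) is the classical Feynman-Kac formula. So Lemmas \ref{lem7} and \ref{lem8} and Theorem \ref{th1} hold in this case too.
\end{rem}

\begin{rem}
Condition (Q3) cannot be weakened to $Q(f,f)\ge0$. On $\R^N$ with $N\ge5$, take $h=(1+|x|^2)^{1-N/2}$ and
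\[
Q(f,g)=\int\Big(\nabla f\cdot\nabla g-\frac{N(N-2)}{(1+|x|^2)^2}fg\Big)dx.
\]
Then $Q(h,\cdot)=0$, so $Q$ is nonnegative. Conditions (Q1) and (Q2) hold with $\alpha=0$. For large $B=B(0,r)$ we have $\av{(h/[h]_B)^2}_B\asymp r^{N-4}$. As in (\ref{low}), estimate (\ref{main2}) would contradict $\|T_t\|_2\le1$.
\end{rem}

\begin{rem}
Since $\kappa_*(\kappa u)=\kappa_*(u)/\kappa$, our results decide the strong continuity of $(P^{\kappa u}_t)$ for every $\kappa>0$ other than $\kappa_*(u)$. We make no claim at this critical value, or for processes with jumps.
\end{rem}

\section{Examples}

\begin{exa}
Let $E=\R^N$ with Lebesgue measure. Let $A$ be a bounded, measurable, symmetric and uniformly elliptic matrix. For real distributions $b=(b_1,\dots,b_N)$ and $W$, put
\[
Q(f,g)=\int A\nabla f\cdot\nabla g\,dx-b(g\nabla f)-W(fg),\qquad f,g\in C_0^\infty(\R^N).
\]
An antisymmetric second order part, or a term acting on $f\nabla g$, can be absorbed in $b$ and $W$. Suppose only that $Q$ is bounded and coercive on $H^1$, in the sense of (Q1) and (Q3). The bounded forms of this type are characterized in \cite{MV}.

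Condition (Q2), with $d\Gamma(f)=A\nabla f\cdot\nabla f\,dx$, holds for smooth functions by the Leibniz rule, and in general by bounded approximation. Theorem \ref{th2} gives, for $0<t\le1/\alpha$,
\[
\frac{c}{t^{N/2}}e^{-C|x-y|^2/t}\le\frac{K_t(x,y)}{T_t1(x)\,\hat T_t1(y)}\le\frac{C}{t^{N/2}}e^{-c|x-y|^2/t}.
\]

Here are two cases with $A=I$ and $\alpha=0$. First, let $W=0$ and suppose that $\int|b|^2f^2\le\delta\int|\nabla f|^2$ with $\delta<1$. Nothing is assumed about $\mathrm{div}\,b$. Then $h=1$, and for all $t>0$,
\[
K_t(x,y)\approx\frac{\hat h(y)}{\av{\hat h}_{B(y,\sqrt t)}}\,G,
\]
where $\hat h\in H^1_\loc$ is any positive solution of $\Delta\hat h=\mathrm{div}(b\hat h)$.

Second, let $b=0$ and $W=\gamma\sum_{i<j}|x_i-x_j|^{-2}$ on $(\R^3)^n$. The factorization holds for all $t>0$ and every real $\gamma$ below the optimal constant in the many-particle Hardy inequality. No formula for the ground state is needed.
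\end{exa}

\begin{exa}
Let $E=\R^3$, $z=x_3/|x|$ and $\omega\in\R$. Put
\[
b=\omega\Big((1-6z-3z^2)\frac{x}{|x|^2}-(3+z)\nabla z\Big),\qquad w=\omega\Big(\log|x|+\frac{z^2}4\Big).
\]
For a function $\psi$ of $z$ we have
\[
\mathrm{div}(\psi\,x/|x|^2)=\psi/|x|^2,\qquad\mathrm{div}(\psi\nabla z)=((1-z^2)\psi)'/|x|^2.
\]
These formulas give $\mathrm{div}\,b=0$ and $\mathrm{div}(e^z(b+2\nabla w))=0$. By Hardy's inequality,
\[
\E(f,g)=\int(\nabla f\cdot\nabla g-g\,b\cdot\nabla f)\,dx
\]
is a Dirichlet form on $H^1(\R^3)$, and $w$ is a gauge.

Let $h=e^{z/2+w}$, $\hat h=e^{z/2-w}$ and $W=-(\Delta h+b\cdot\nabla h)/h$. Then $|W|\le C|x|^{-2}$, so Remark \ref{rem1} applies. Write $Q=\E-(W\cdot,\cdot)$, and let $Q^w$ be its transform by $w$. For $f,g\in C_0^\infty(\R^3\setminus\{0\})$,
\[
Q^w(e^{z/2}f,e^{z/2}g)=Q(hf,\hat hg)=\int e^z\big(\nabla f\cdot\nabla g-g\,(b+2\nabla w)\cdot\nabla f\big)dx.
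\]
For $f=g$ the right side is $\int e^z|\nabla f|^2dx$. By Hardy's inequality again, $Q^w$ satisfies (Q1)--(Q3) with $\alpha=0$, and $(e^{z/2},e^{z/2})$ is a pair of ground states. By Lemma \ref{lem7} and Theorem \ref{th2}, the Feynman-Kac kernel satisfies
\[
p^W_t(x,y)\approx\big(|x|/|y|\big)^\omega\,G,\qquad t>0.
\]

The transformed form stays coercive when $W$ is replaced by $\kappa W$ with $\kappa$ near $1$. So $\kappa_*>1$ for every $\omega$. By Theorem \ref{th1}, the semigroup is strongly continuous on $L^p$ exactly when
\[
-3/p<\omega<3/p'.
\]
In particular, it is strongly continuous on $L^2$ if and only if $|\omega|<3/2$.

On the other hand, $Q$ itself can satisfy (Q3) only if $|\omega|<1/2$. Indeed, Theorem \ref{th2}(c) and (\ref{RH}) with $q=6$ would then force $|x|^{\pm\omega}\in L^6_\loc$. Thus strong continuity persists beyond the coercive range, and it is lost while the kernel is still finite.
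\end{exa}

\end{document}
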